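# A Direct Proof That Kolmogorov Complexity Is Length Times Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lutz's theorem that the Kolmogorov complexity of a string is, up to an additive constant, its length times its dimension is proven directly from the definitions. The proof consists of one prefix code and one betting strategy. It needs neither a universal semimeasure nor an invariance theorem for dimension, and the coding step is proven in full. For the strategy used here, the identity $K(w)=(|w|+1)\dim(w)$ holds exactly.

The same code and strategy are used to recover Lutz's and Mayordomo's formulas for the dimension of a sequence. They also show, without a law of large numbers, that a sequence that is random for computable biases converging to $\beta\in(0,1)$ has dimension $\mathcal H(\beta)$.

**Keywords**: constructive dimension, entropy, Kolmogorov complexity, prefix codes, randomness, termgales.

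## 1 Introduction

Classical Hausdorff dimension gives every single point the value 0. In 2002, Lutz [12] showed that a constructive version, defined through betting strategies, distinguishes individual binary sequences. He then extended it to finite strings by means of *termgales*, strategies that also wager on where a string ends. His main theorem about the resulting quantity is that there is a constant $c$ such that, for every string $w$,

$$\bigl|K(w)-|w|\dim(w)\bigr|\le c, \tag{1.1}$$

where $K$ is prefix Kolmogorov complexity.

The only earlier proof of (1.1) known to us is the one in [12]. It quotes two theorems of algorithmic information theory: the existence of a universal semimeasure $\mathbf m$, and the coding theorem $K=\log(1/\mathbf m)+O(1)$. It then proves a Kraft inequality for termgales by induction, converts $\mathbf m$ into an optimal termgale, establishes an invariance theorem for dimension, and constructs another termgale to show that dimension is bounded.

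We give a shorter route. The dimension of $w$ under *any* termgale is an explicit function of the amount staked on $w$. A prefix code shows that no constructive termgale stakes more than a constant times $2^{-K(w)}$, and one termgale stakes exactly $2^{-K(w)}$. These three facts give (1.1), and they also show that optimal termgales exist. The prefix code is classical, and we claim no improvement of it. The simplification lies in removing the theory that surrounded it.

The code and the strategy also yield the other limit theorems announced in [12]. For every sequence $S$,

$$\dim(S)=\liminf_{n\to\infty}\dim(S[0..n-1])=\liminf_{n\to\infty}\frac{K(S[0..n-1])}{n}, \tag{1.2}$$

where the formula in terms of $K$ is due to Mayordomo [13]. For every sequence $R$ that is random with respect to computable biases converging to $\beta\in(0,1)$,

$$\dim(R)=\mathcal H(\beta). \tag{1.3}$$

We obtain (1.3) from a single inequality that bounds the complexity of a prefix of $R$ in terms of itself. The frequencies of bits play no role.

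Sections 3, 4, and 5 prove (1.1), (1.2), and (1.3), respectively. Each closes with a discussion of earlier work. Numbered results of [12] are cited from the March 2002 preprint, and none of them is assumed.

## 2 Preliminaries

Strings and sequences are binary, logarithms are base 2, and $\lambda$ is the empty string. We write $x\sqsubseteq y$ if $x$ is a prefix of $y$, and $x\sqsubset y$ if it is a proper prefix. The first $n$ bits of a sequence $S$ form the string $S_n=S[0..n-1]$.

A real-valued function $f$ on a discrete domain is *lower semicomputable* if $\{(x,q)\mid q\in\mathbb Q,\ q<f(x)\}$ is computably enumerable. For nonnegative functions, this property is preserved by effectively indexed sums and by multiplication by nonnegative computable functions.

A *prefix machine* is a partial computable map from strings to strings whose domain contains no proper prefix of any of its elements. Fix a universal prefix machine $U$, and let $K(w)=\min\{|\pi|\mid U(\pi)=w\}$, as in [11]. We use only the following immediate facts.

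- **(K1)** For each prefix machine $M$ there is a constant $c_M$ such that $K(M(\pi))\le|\pi|+c_M$ whenever $M(\pi)$ is defined. This is the universality of $U$.
- **(K2)** $K(w)\le 2|w|+O(1)$. This is (K1) for the machine $1^{|w|}0w\mapsto w$.
- **(K3)** The function $2^{-K}$ is lower semicomputable, as one sees by running $U$ on all inputs. Also $\sum_w2^{-K(w)}\le1$, because the shortest programs generate disjoint cylinders.

**Definition.** A *weight* is a lower semicomputable function $p:\{0,1\}^*\to[0,\infty)$ with $\sum_wp(w)<\infty$.

## 3 Termgales and Kolmogorov Complexity

In this section we prove the main theorem. We first recall Lutz's definitions. Let $\square$ be an end marker, counted as one symbol, and let $\mathcal T=\{0,1\}^*\cup\{0,1\}^*\square$.

**Definition.**

1. A *termgale* is a family $d$ of functions $d^{(s)}:\mathcal T\to[0,\infty)$, indexed by $s\ge0$, such that $d^{(s)}(x)=2^{s|x|}d^{(0)}(x)$, $d^{(0)}(\lambda)\le1$, and
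$$d^{(0)}(w)\ge d^{(0)}(w0)+d^{(0)}(w1)+d^{(0)}(w\square) \tag{3.1}$$
for all $w\in\{0,1\}^*$. It is *constructive* if $d^{(0)}$ is lower semicomputable.

2. A constructive termgale $d$ is *optimal* if, for each constructive termgale $d'$, there is an $\alpha>0$ such that $d^{(s)}(w\square)\ge\alpha\, d'^{(s)}(w\square)$ for all $s$ and $w$.

3. The *dimension* of $w$ relative to $d$ is
$$\dim_d(w)=\inf\{s\ge0\mid d^{(s)}(w\square)>1\}.$$

Lutz states (3.1) for each $d^{(s)}$, with a factor $2^{-s}$ on the right, which is equivalent. He defines $\dim(w)$ to be $\dim_d(w)$ for an arbitrary fixed optimal $d$.

**Notation.** The *stake* of a termgale $d$ on $w$ is $p_d(w)=d^{(0)}(w\square)$.

**Observation 3.1.** *Every termgale $d$ satisfies $\sum_wp_d(w)\le1$ and*

$$(|w|+1)\dim_d(w)=\log\frac1{p_d(w)}, \tag{3.2}$$

*where both sides are infinite if $p_d(w)=0$.*

*Proof.* Summing (3.1) over $|w|<n$ and cancelling gives

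$$\sum_{|w|<n}p_d(w)\le d^{(0)}(\lambda)-\sum_{|w|=n}d^{(0)}(w)\le1.$$

In particular, $\log(1/p_d(w))\ge0$. Since $d^{(s)}(w\square)=2^{s(|w|+1)}p_d(w)$ exceeds 1 exactly when $s(|w|+1)>\log(1/p_d(w))$, we have (3.2). $\square$

Next comes the code.

**Lemma 3.2.** *For every weight $p$ there is a constant $c$ such that $K(w)\le\log(1/p(w))+c$ for all $w$.*

*Proof.* After multiplying $p$ by a positive rational, we may assume that $\sum_wp(w)\le\frac12$. Effectively list, without repetition, the pairs $(w,k)\in\{0,1\}^*\times\mathbb N$ with $2^{-k}<p(w)$, obtaining $(w_0,k_0),(w_1,k_1),\ldots$. The terms $2^{-k_i}$ belonging to a fixed $w$ form a geometric series with sum at most $2p(w)$. Hence $\sum_i2^{-k_i}\le1$.

Starting at 0, lay half-open intervals of lengths $2^{-k_0},2^{-k_1},\ldots$ end to end in $[0,1)$. Let $x_i$ be the midpoint of the $i^{\text{th}}$ interval, and let $\pi_i$ be the first $k_i+1$ bits of its binary expansion (the one ending in zeros). If $\pi_i\sqsubseteq\pi_j$, then $|x_i-x_j|<2^{-k_i-1}$, so $x_j$ lies in the $i^{\text{th}}$ interval and $j=i$. Thus $\pi_i\mapsto w_i$ is a prefix machine $M$.

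If $p(w)>0$, then the list contains $(w,k)$ with $k=\lfloor\log(1/p(w))\rfloor+1$. By (K1), $K(w)\le k+1+c_M\le\log(1/p(w))+2+c_M$. $\square$

Now comes the strategy.

**Notation.** For $x\in\mathcal T$, let

$$g(x)=\sum_{w\,:\;x\sqsubseteq w\square}2^{-K(w)}.$$

By (K3), $g$ is lower semicomputable and $g(\lambda)\le1$. Splitting the sum according to the next symbol gives

$$g(w\square)=2^{-K(w)},\qquad g(w)=g(w0)+g(w1)+2^{-K(w)}. \tag{3.3}$$

Hence the functions $\mathbf g^{(s)}(x)=2^{s|x|}g(x)$ form a constructive termgale $\mathbf g$.

**Theorem 3.3.** (Part 2 is Theorem 6.1 of Lutz [12].)

1. *The termgale $\mathbf g$ is optimal, and $K(w)=(|w|+1)\dim_{\mathbf g}(w)$ for all $w$.*
2. *For every optimal constructive termgale $d$ there is a constant $c\in\mathbb N$ such that, for all $w$,*
$$\bigl|K(w)-|w|\dim_d(w)\bigr|\le c.$$

*Proof.* Let $d$ be any constructive termgale. By Observation 3.1, $p_d$ is a weight, so Lemma 3.2 gives a constant $C>0$ with

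$$p_d(w)\le C\,2^{-K(w)}=C\,p_{\mathbf g}(w)$$

for all $w$. Multiplying by $2^{s(|w|+1)}$ shows that $\mathbf g$ is optimal. The identity in part 1 is (3.2) for $\mathbf g$.

If $d$ is itself optimal, then we also have $p_d(w)\ge\alpha\,2^{-K(w)}$ for some $\alpha>0$. Taking logarithms of the two bounds and using (3.2), we get a constant $c_1$ such that

$$\bigl|K(w)-(|w|+1)\dim_d(w)\bigr|\le c_1.$$

By (K2), $\dim_d(w)\le(K(w)+c_1)/(|w|+1)$ is at most a constant $c_2$. Part 2 follows with $c=\lceil c_1+c_2\rceil$. $\square$

We close the section by locating these ideas in earlier work. Lemma 3.2 is the substantial half of the coding theorem of Levin [9] and Chaitin [3]. Its proof by consecutive intervals appears in Levin [10, Proposition 1] and Gács [5, Section 1.6.3], and the midpoint codewords are those of Gilbert and Moore [6]. That $2^{-K}$ can serve as a universal semimeasure is also well known.

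The formula for $g$ is Lutz's induced termgale, applied to $2^{-K}$ in place of $\mathbf m$. Lutz computes (3.2) for the termgale induced by $\mathbf m$ and reaches other termgales through his invariance theorem. Using (3.2) for all termgales from the start makes his Theorems 2.1, 5.4, and 5.6, Corollary 5.7, and Lemma 5.8 unnecessary. His Lemma 5.3 is replaced by one telescoping sum.

Some form of Lemma 3.2 is unavoidable, because (1.1) implies it in a few lines. Given a weight $p$, scaled to have sum at most 1, replacing $2^{-K}$ by $p$ in the definition of $g$ gives a constructive termgale with stake $p$. Optimality, (3.2), and (1.1) then yield $K(w)\le\log(1/p(w))+O(1)$.

## 4 Dimensions of Sequences

We now apply the same two tools to infinite sequences.

**Definition.** For $s\ge0$, an *$s$-supergale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(w0)+d(w1)\le2^sd(w)$ for all $w$. It is *constructive* if it is lower semicomputable, and it *succeeds* on $S$ if the values $d(S_n)$ are unbounded. The *dimension* $\dim(S)$ is the infimum of the $s$ for which some constructive $s$-supergale succeeds on $S$.

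**Theorem 4.1.** (Mayordomo [13]; Lutz [12, Theorem 5.9]) *For every sequence $S$,*

$$\dim(S)=\liminf_{n\to\infty}\frac{K(S_n)}n=\liminf_{n\to\infty}\dim(S_n).$$

*Proof.* The second equality is immediate from Theorem 3.3. Write $\kappa$ for the middle quantity.

Let $s>\kappa$ be rational. By (3.3), the restriction of $\mathbf g^{(s)}$ to $\{0,1\}^*$ is a constructive $s$-supergale. Its value at $S_n$ is at least $2^{sn-K(S_n)}$, which is unbounded. Hence $\dim(S)\le\kappa$.

Conversely, suppose that a constructive $s$-supergale $d$ succeeds on $S$, and let $t>s$ be rational. The supergale condition gives $\sum_{|w|=n}d(w)\le2^{sn}d(\lambda)$, so $2^{-t|w|}d(w)$ is a weight. By Lemma 3.2, $K(S_n)\le tn+O(1)$ for the infinitely many $n$ with $d(S_n)\ge1$. Thus $\kappa\le t$, and it follows that $\kappa\le\dim(S)$. $\square$

This argument is close to Mayordomo's [13], and to Staiger's derivation [17] of her theorem from a result of Levin. The proof in [12] first establishes the formula in terms of $\dim(S_n)$ by converting between supergales and termgales. With the order reversed, that formula needs no separate argument.

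## 5 Dimension and Biased Coins

Let $\vec\beta=(\beta_0,\beta_1,\ldots)$ be a computable sequence of reals in $[0,1]$. Its coin-toss measure $\nu$ is given by $\nu(\lambda)=1$, $\nu(w1)=\beta_{|w|}\nu(w)$, and $\nu(w0)=(1-\beta_{|w|})\nu(w)$. The binary entropy is $\mathcal H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$, with $0\log0=0$.

**Definition.** A *$\nu$-martingale* is a function $D:\{0,1\}^*\to[0,\infty)$ such that

$$\nu(w)D(w)=\nu(w0)D(w0)+\nu(w1)D(w1)$$

for all $w$. A sequence $R$ is *$\vec\beta$-random* if every lower semicomputable $\nu$-martingale is bounded on the prefixes of $R$.

We first dispose of finitely many degenerate biases.

**Observation 5.1.** *Suppose that $0<\beta_i<1$ for all $i\ge m$, and let $\vec\gamma$ be obtained from $\vec\beta$ by changing the first $m$ biases to $\frac12$. Then every $\vec\beta$-random sequence is $\vec\gamma$-random.*

*Proof.* A lower semicomputable martingale $D$ for $\vec\gamma$ satisfies

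$$D(w)=(1-\beta_{|w|})D(w0)+\beta_{|w|}D(w1)$$

whenever $|w|\ge m$. Redefine $D(w)$ by this equation for $|w|=m-1,\ldots,0$. The result is a lower semicomputable $\nu$-martingale that differs from $D$ on only finitely many strings. $\square$

The strategy $g$ becomes a martingale if it saves whatever it stakes on termination.

**Lemma 5.2.** *If $0<\beta_i<1$ for all $i$ and $R$ is $\vec\beta$-random, then*

$$\log\frac1{\nu(R_n)}\le K(R_n)+O(1).$$

*Proof.* Define the lower semicomputable functions

$$\sigma(w)=\sum_{u\sqsubset w}\frac{2^{-K(u)}}{\nu(u)},\qquad D(w)=\frac{g(w)}{\nu(w)}+\sigma(w).$$

Since $\sigma(w0)=\sigma(w1)=\sigma(w)+2^{-K(w)}/\nu(w)$, equation (3.3) gives

$$\nu(w0)D(w0)+\nu(w1)D(w1)=g(w0)+g(w1)+2^{-K(w)}+\nu(w)\sigma(w)=\nu(w)D(w).$$

Thus $D$ is a $\nu$-martingale, so $2^{-K(R_n)}/\nu(R_n)\le D(R_n)$ is bounded. $\square$

**Theorem 5.3.** (Lutz [12, Theorem 7.6]) *If $\vec\beta$ is computable and converges to $\beta\in(0,1)$, and $R$ is $\vec\beta$-random, then*

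$$\dim(R)=\lim_{n\to\infty}\frac{K(R_n)}n=\mathcal H(\beta).$$

*Proof.* By Observation 5.1, we may assume that $0<\beta_i<1$ for all $i$. Fix a rational $a>0$, and let

$$Z_n=\sum_{|w|=n}\nu(w)^a=\prod_{i<n}\bigl(\beta_i^a+(1-\beta_i)^a\bigr).$$

Then $\nu(w)^a/\bigl((|w|+1)^2Z_{|w|}\bigr)$ is a weight. Lemmas 3.2 and 5.2 give

$$K(R_n)\le a\log\frac1{\nu(R_n)}+\log Z_n+O(\log n)\le aK(R_n)+\log Z_n+O(\log n). \tag{5.1}$$

Let $f(a)=\log(\beta^a+(1-\beta)^a)$. Since $\beta_i\to\beta$, we have $\frac1n\log Z_n\to f(a)$, so

$$(1-a)\frac{K(R_n)}n\le f(a)+o(1).$$

Hence $f(a)/(1-a)$ is an upper bound for $\limsup_nK(R_n)/n$ when $a<1$, and a lower bound for $\liminf_nK(R_n)/n$ when $a>1$. As $a\to1$, this quantity tends to $-f'(1)=\mathcal H(\beta)$, because $f(1)=0$. Therefore $K(R_n)/n\to\mathcal H(\beta)$, and Theorem 4.1 completes the proof. $\square$

The derivation of (5.1) did not use convergence, so it also covers biases that oscillate.

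**Corollary 5.4.** *If $\vec\beta$ is computable, $0<\beta_i<1$ for all but finitely many $i$, and $R$ is $\vec\beta$-random, then*

$$K(R_n)=\sum_{i<n}\mathcal H(\beta_i)+o(n).$$

*Proof.* Again we may assume that every $\beta_i$ lies in $(0,1)$. The function $\varphi_i(a)=\beta_i^a+(1-\beta_i)^a$ has $\varphi_i(1)=1$ and $\varphi_i'(1)=-\mathcal H(\beta_i)\ln2$. For $a\in[\frac12,\frac32]$,

$$\varphi_i''(a)\le2\max_{0<x\le1}\sqrt x\,\ln^2x=32/e^2<5.$$

By Taylor's theorem and $\ln y\le y-1$, we get $\log\varphi_i(a)\le(1-a)\mathcal H(\beta_i)+4(1-a)^2$ on this interval. Substituting into (5.1) with $a=1\pm\epsilon$ gives

$$\Bigl|K(R_n)-\sum_{i<n}\mathcal H(\beta_i)\Bigr|\le4\epsilon n+O(\log n)$$

for every rational $\epsilon\in(0,\frac12]$. $\square$

We end with earlier work on these results. Lemma 5.2 is one direction of the Levin–Schnorr theorem, and $D$ is a martingale form of the ample excess test of Miller and Yu [14].

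Lutz's proof of Theorem 5.3 uses a constructive strong law of large numbers, Schnorr's conversion of supermartingales to martingales, and three lemmas about limiting frequencies. The later arguments for a constant bias in Hoyrup [8, Section 1] and Goh, Miller, Soskova, and Westrick [7] also pass through the strong law. Athreya, Hitchcock, Lutz, and Mayordomo [1] determined the dimension and strong dimension for nonconvergent biases in $[\delta,\frac12]$ by proving a large deviation theorem. Corollary 5.4 gives the same limits for $K(R_n)/n$ without requiring the biases to stay away from 0.

The closest relative of (5.1) known to us is the proof of the strong law in Shen [16], which compresses a prefix using a second Bernoulli measure. Raising probabilities to a power is the device of Chernoff [4]. The quantity $f(a)/(1-a)$ is the entropy of Rényi [15], and the associated codes were studied by Campbell [2]. Here that device, combined with Lemma 5.2, gives both bounds on the dimension at once.
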